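# Space-dependent diffusion with stochastic resetting: Exact transition criteria for arbitrary diffusivity and drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when resetting to the initial position accelerates the first passage of a one-dimensional diffusion to a single absorbing boundary. The diffusivity and the drift are arbitrary, and each reset may be followed by a dead time. For Poissonian, gamma and Weibull resetting, we prove that the mean first-passage time has only one local minimum as a function of the resetting rate, so the resetting transition is always continuous. The coefficient-of-variation criterion, which in general is only sufficient for Poissonian resetting to help, is necessary as well. We obtain equally exact criteria for non-Poissonian protocols. For $D(x)=D_0x$ and a constant bias $\mu$ toward the origin, the known transition at $\nu\equiv1+\mu/D_0=3$ is the case $k=1$ of the law $\nu_c=k+2$, where $t^{k-1}$ is the short-time form of the density of resetting intervals. Near $\nu=3$ the optimal Poissonian rate vanishes as $(3-\nu)/|\ln(3-\nu)|$, which corrects the linear law reported earlier. A dead time replaces this behavior by a power law with a continuously varying exponent.

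## I. Introduction

A search that is interrupted at random times and sent back to its start can finish sooner than one left alone. This effect has been studied for free diffusion [1], enzyme kinetics [2] and general first-passage processes [3–5]. A drift toward the target competes with resetting, and at some strength of the drift the optimal resetting rate $r^\star$ drops to zero. This is known as the resetting transition.

Ray [6] studied this transition for space-dependent diffusion, with $D(x)=D_0x$ and a constant bias $\mu$. That work gave the mean first-passage time (FPT) under Poissonian resetting in closed form. For a target at the origin, it placed the transition at $\nu\equiv1+\mu/D_0=3$ and reported $r^\star\propto3-\nu$. Other solvable cases have been treated one at a time, including the logarithmic potential [7,8], the Feller process [9] and power-law diffusivities [10,11].

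Beyond solvable models, the main tool is the coefficient of variation (CV) of the FPT without resetting: a small Poissonian rate helps if $\mathrm{CV}>1$ [2–4]. This test sees only the slope at $r=0$. When it fails, a large rate may still help, and $r^\star$ may jump. Such discontinuous transitions, and tricritical points, do occur with two absorbing boundaries [12–14].

For a single boundary, the transition has been identified with $\mathrm{CV}=1$ in general potentials [15,16]. Ahmad, Rijal and Das [13] examined two barrier models with a single boundary and found only continuous transitions. To our knowledge the evidence is confined to such case studies; Ref. [14] notes that no general criterion for a discontinuous transition is available. For non-Poissonian resetting, sufficient conditions for a speedup were given by Starkov and Belan [17] and by Eliazar and Reuveni [18].

Here we settle the single-boundary problem for arbitrary diffusivity and drift. We prove that the optimal rate is unique and cannot jump, and that all three sufficient conditions just mentioned are necessary [Eqs. (14), (17) and (18)]. For the model of Ref. [6], we then find the transition for a wide class of protocols [Eq. (23)] and the exact critical behavior [Eqs. (28) and (29)].

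The proof starts from Yamazato's factorization of diffusion hitting times [19], which we rederive, and counts sign changes in the manner of total positivity theory [20]. Jedidi and Simon [21] used these tools to show that the FPT density is bell-shaped, strengthening Rösler's unimodality theorem [22]; see also Ref. [23]. We apply them to the hazard rate, whose shape in first-passage models is discussed in Refs. [24,25].

The paper is arranged as follows. Section II defines the model and determines the shape of the hazard rate. Section III derives the general results on the resetting transition, and Sec. IV applies them to linear diffusivity. Section V presents the phase diagram, and Sec. VI concludes.

## II. Space-dependent diffusion: First-passage in an arbitrary landscape

### A. The model

A particle starts at $x_0\in(x_a,x_b)$ and diffuses with the backward Fokker–Planck operator

$$
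\mathcal L=D(x)\partial_x^2+v(x)\partial_x=\frac{D}{W}\,\partial_x W\partial_x,\qquad W(x)\equiv\exp\int_{x_0}^x\frac{v(y)}{D(y)}\,dy. \tag{1}
$$

The functions $D>0$ and $v$ are piecewise continuous, and $D$, $1/D$ and $v$ are bounded on compact subintervals. For smooth $D$, the different conventions for multiplicative noise change only $v$. The radial coordinate of a spherically symmetric problem in any dimension is also of this form.

The absorbing target $x_a$ is reached with positive probability, and the coefficients may be singular there. The far end $x_b\le\infty$ either cannot be reached in finite time, or is a reflecting wall up to which the bounds on the coefficients hold. Nothing is assumed about wells or barriers in between.

Let $T_0$ be the FPT without resetting, which may be infinite. We write $Q(t)=\Pr(T_0>t)$ for the survival probability, $f=-Q'$ for the density and $h=f/Q$ for the hazard rate. It is a standard fact that $0<Q(t)<1$ for $t>0$ [26].

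The particle is reset to $x_0$ after independent, identically distributed intervals $R>0$ with finite mean and with $\Psi(t)=\Pr(R>t)$. Each reset is followed by a dead time of mean $\tau\ge0$. Conditioning on the first attempt gives the renewal formula [2,4]

$$
\langle T_R\rangle=\frac{\int_0^\infty\Psi Q\,dt+\tau(1-p)}{p},\qquad p\equiv\Pr(T_0<R)=\int_0^\infty\Psi f\,dt. \tag{2}
$$

We say that resetting *helps* if $\langle T_R\rangle<\langle T_0\rangle$. For a constant $c>0$, define

$$
u_c(t)\equiv Q(t)-cf(t)=Q(t)[1-c\,h(t)]. \tag{3}
$$

Equation (2) can then be written as

$$
p\,[\langle T_R\rangle+\tau-c]=\tau+\int_0^\infty\Psi(t)\,u_c(t)\,dt. \tag{4}
$$

The effect of resetting is thus controlled by the sign of $u_c$, which we now determine.

### B. The first-passage time distribution

First restrict the motion to a compact interval $[a,b]$ around $x_0$ on which the coefficients obey the stated bounds, with absorption at $a$ and reflection at $b$. Then $-\mathcal L$ is a regular Sturm–Liouville operator with weight $W/D$. Denote its eigenvalues by $\lambda_n>0$ and its normalized eigenfunctions by $e_n$.

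Let $\phi_s$ and $\psi_s$ solve $\mathcal Ly=sy$, with $\phi_s(a)=0$, $W(a)\phi_s'(a)=1$, $\psi_s(b)=1$ and $\psi_s'(b)=0$. The Laplace transform of the FPT density is $\tilde f(s)=\psi_s(x_0)/\psi_s(a)$.

The Wronskian $W(\phi_s'\psi_s-\phi_s\psi_s')$ is constant and equals $\psi_s(a)$. The Green's function of $s-\mathcal L$ at $(x_0,x_0)$ is therefore $\phi_s(x_0)\psi_s(x_0)/\psi_s(a)$. Expanding it in eigenfunctions gives

$$
\tilde f(s)=\frac{1}{\phi_s(x_0)}\sum_n\frac{e_n(x_0)^2}{s+\lambda_n}. \tag{5}
$$

As a function of $s$, $\phi_s(x_0)$ is entire of order at most $1/2$. Its zeros are $s=-\gamma_j$, where $\gamma_j>0$ are the eigenvalues of $-\mathcal L$ on $[a,x_0]$ with both ends absorbing. Hadamard's factorization theorem gives $\phi_s(x_0)=\phi_0(x_0)\prod_j(1+s/\gamma_j)$, with $\sum_j\gamma_j^{-1}<\infty$. Since $\tilde f(0)=1$, we obtain

$$
\tilde f(s)=\left[\sum_nq_n\frac{\lambda_n}{s+\lambda_n}\right]\prod_{j=1}^\infty\frac{\gamma_j}{s+\gamma_j},\qquad q_n\ge0,\quad\sum_nq_n=1. \tag{6}
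$$

This is Yamazato's factorization [19]. It says that the FPT is distributed as $Y+\sum_jX_j$, with independent terms. Here $Y$ is a mixture of exponential times, and $X_j$ is exponential with rate $\gamma_j$.

The full problem is recovered by letting $b\to x_b$ and then $a\to x_a$. If $x_b$ is a wall, we simply take $b=x_b$. Otherwise the reflected and original motions agree until $b$ is visited, and the probability of such a visit before any fixed time tends to zero. As $a\to x_a$, the hitting time of $a$ increases to $T_0$. The FPT therefore converges in law in both limits.

The $X_j$ do not depend on $b$, and by the Markov property $T_0$ is the hitting time of $a$ plus an independent time. Hence $X_1+X_2$ remains an independent summand after both limits. Its density is continuous, bounded and at most $\gamma_1\gamma_2t$. It follows that $f$ is continuous and bounded, with

$$
f(t)\le\text{const}\times t. \tag{7}
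$$

### C. The hazard rate

We say that a function $u$ has the *pattern* $(+,-,+)$ if there are $t_1\le t_2\le\infty$ such that

$$
u\ge0\ \text{ for }t<t_1,\qquad u\le0\ \text{ for }t_1<t<t_2,\qquad u\ge0\ \text{ for }t>t_2. \tag{8}
$$

Some of these intervals may be empty. We fix $c>0$ and follow $u_c$ as the FPT is built up from Eq. (6), setting $Q=1$ and $f=0$ for $t<0$.

For $Y$ alone, $u_c=1$ for $t<0$, while $u_c=\sum_nq_n(1-c\lambda_n)e^{-\lambda_nt}$ for $t>0$. In the latter range,

$$
\frac{d}{dt}\left[e^{t/c}u_c(t)\right]=\frac1c\sum_nq_n(1-c\lambda_n)^2e^{(1/c-\lambda_n)t}\ge0.
$$

So Eq. (8) holds, with $t_1=0$.

Adding an independent exponential time of rate $\gamma$ replaces $u_c(t)$ by

$$
\gamma e^{-\gamma t}\int_{-\infty}^te^{\gamma t'}u_c(t')\,dt'.
$$

If $u_c$ obeys Eq. (8), this integral starts at zero, is nondecreasing up to $t_1$, nonincreasing up to $t_2$, and nondecreasing afterward. It therefore has the pattern $(+,-,+)$ too. By induction, the pattern holds for $Y+X_1+\dots+X_N$.

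To pass to limits, note that Eq. (8) says that

$$
\int_0^tu_c\,dt'=\int_0^tQ\,dt'-c\,[1-Q(t)]
$$

is nondecreasing, nonincreasing and nondecreasing on three successive intervals. This property survives pointwise convergence of $Q$, because $t_1$ and $t_2$ converge in $[0,\infty]$ along a subsequence. We apply this to the limits $N\to\infty$, $b\to x_b$ and $a\to x_a$ in turn. Each limiting $Q$ is continuous, so convergence in law gives pointwise convergence.

We conclude that *for every diffusion of Sec. II A and every $c>0$, the function $u_c$ has the pattern $(+,-,+)$.* By Eq. (7), $u_c(0^+)=1$. Thus $t_1>0$, and $u_c$ is strictly positive near $t=0$.

Equivalently, *the hazard rate is unimodal*. Indeed, suppose that $h(t')<\min[h(t),h(t'')]$ for some $t<t'<t''$. Choosing $1/c$ between these two values would give $u_c$ the forbidden signs $(-,+,-)$. In particular, $h_\infty\equiv\lim_{t\to\infty}h(t)$ exists in $[0,\infty]$. It is the asymptotic decay rate of the survival probability.

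## III. The resetting transition

### A. The optimal resetting rate

We consider Weibull resetting, $\Psi=e^{-(rt)^k}$, and gamma resetting, $\Psi=\Gamma(k,rt)/\Gamma(k)$, with a fixed shape $k>0$. Both are Poissonian for $k=1$. We write $\langle T_r\rangle$ for the mean FPT at rate $r$.

Suppose that $r_0>0$ is a stationary point of $\langle T_r\rangle$, and set $c=\langle T_{r_0}\rangle+\tau$. By Eq. (4),

$$
I(r)\equiv\tau+\int_0^\infty\Psi u_c\,dt=p(r)\,[\langle T_r\rangle-\langle T_{r_0}\rangle]. \tag{9}
$$

Hence $I(r_0)=I'(r_0)=0$, and $I''(r_0)$ has the sign of $\partial_r^2\langle T_r\rangle$ at $r_0$. The point $t_1$ of Eq. (8) is finite, since otherwise $I$ would be positive.

*Weibull resetting.* Put $\rho=r^k$. The two conditions at $r_0$ read

$$
\int_0^\infty e^{-\rho t^k}u_c\,dt=-\tau,\qquad\int_0^\infty t^ke^{-\rho t^k}u_c\,dt=0. \tag{10}
$$

If $t_2=\infty$, Eq. (8) would give $0<\int_0^\infty(t_1^k-t^k)e^{-\rho t^k}u_c\,dt=-\tau t_1^k$, which is impossible. So $t_2$ is finite, and Eqs. (8) and (10) yield

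$$
0<\int_0^\infty(t^k-t_1^k)(t^k-t_2^k)\,e^{-\rho t^k}u_c\,dt=\partial_\rho^2I-\tau(t_1t_2)^k. \tag{11}
$$

Therefore $I''(r_0)>0$.

*Gamma resetting.* Here $\Gamma(k)\Psi=\int_r^\infty\rho^{k-1}t^ke^{-\rho t}d\rho$, so

$$
I(r)=\tau+\frac1{\Gamma(k)}\int_r^\infty\rho^{k-1}J(\rho)\,d\rho,\qquad J(\rho)\equiv\int_0^\infty t^ke^{-\rho t}u_c\,dt.
$$

The condition $I'(r_0)=0$ gives $J(r_0)=0$. The condition $I(r_0)=0$ gives $J(r_1)\le0$ for some $r_1>r_0$. If $t_2=\infty$, Eq. (8) would make $e^{\rho t_1}J$ strictly increasing, contradicting these two facts.

So $t_2$ is again finite. The function $K(\rho)\equiv e^{\rho t_1}(J'+t_2J)$ satisfies

$$
K'(\rho)=e^{\rho t_1}\int_0^\infty(t-t_1)(t-t_2)\,t^ke^{-\rho t}u_c\,dt>0.
$$

The mean value theorem for $e^{\rho t_2}J$ shows that $K\le0$ somewhere in $(r_0,r_1)$. Thus $K(r_0)<0$, which means $J'(r_0)<0$. Therefore $I''(r_0)=-r_0^{k-1}J'(r_0)/\Gamma(k)>0$.

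In both families, every stationary point is a strict local minimum. There can be at most one, since two would have a maximum between them. By Eq. (2), $\langle T_r\rangle\to\langle T_0\rangle$ as $r\to0$. As $r\to\infty$, Eq. (7) gives $p=O(r^{-2})$, while $\int\Psi Q\,dt\simeq\langle R\rangle\propto1/r$. Hence $\langle T_r\rangle\to\infty$.

This proves our first main result. *For Poissonian, gamma or Weibull resetting there is a unique $r^\star\in[0,\infty)$ such that $\langle T_r\rangle$ strictly decreases for $0<r<r^\star$ and strictly increases for $r>r^\star$.*

Now vary any parameter on which $\tau$ and the law of $T_0$ depend continuously. By Eq. (2), $\langle T_r\rangle$ varies continuously at each fixed $r>0$. For $r^\star<r_1<r_2$, the inequality $\langle T_{r_1}\rangle<\langle T_{r_2}\rangle$ persists under a small change of the parameter. It forces the new optimum to lie below $r_2$. If $r^\star>0$, two rates below $r^\star$ bound the new optimum from below in the same way.

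Hence *$r^\star$ depends continuously on the parameter, and a discontinuous resetting transition is impossible.*

### B. The point of transition

If $\langle T_0\rangle=\infty$, every protocol helps, because Eq. (2) is finite. Assume now that $\langle T_0\rangle<\infty$ and take $c=\langle T_0\rangle+\tau$. Equation (4) becomes

$$
p\,[\langle T_R\rangle-\langle T_0\rangle]=\langle H(R)\rangle,\qquad H(t)\equiv\tau+\int_0^tu_c\,dt'=cQ(t)-\int_t^\infty Q\,dt'. \tag{12}
$$

We have $H(0)=\tau\ge0$ and $H(\infty)=0$, and $H'$ has the pattern $(+,-,+)$. Consequently there is a $t_0\in(0,\infty]$ such that

$$
H\ge0\ \text{ for }t<t_0,\qquad H\le0\ \text{ for }t>t_0. \tag{13}
$$

We first ask whether any protocol helps. Suppose that $ch_\infty<1$, and choose $\eta$ with $h_\infty<\eta<1/c$. For large $t$ we have $Q(t)=\int_t^\infty hQ\,dt'\le\eta\int_t^\infty Q\,dt'$. This gives the tail bound

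$$
H(t)\le-(1-c\eta)\int_t^\infty Q\,dt'<0,
$$

so periodic resetting with a long period helps, as found in Ref. [18] for $\tau=0$.

Conversely, if some protocol helps, then $H(t)<0$ for some $t$. The endpoint values of $H$ require $u_c(t')<0$ and $u_c(t'')>0$ for some $t'<t<t''$. This means $h(t')>1/c>h(t'')$, and unimodality gives $h_\infty\le h(t'')$. Therefore

$$
\boxed{\ \text{some protocol helps}\iff h_\infty\,(\langle T_0\rangle+\tau)<1.\ } \tag{14}
$$

Next we fix the shape of the protocol and vary only its rate. We say that a protocol has *order* $k>0$ if $R$ has density $r^kt^{k-1}\omega(rt)$, with $\omega$ nonincreasing and $0<\omega(0^+)<\infty$. Gamma and Weibull resetting of shape $k$ have order $k$. Poissonian, half-Gaussian and uniform intervals on $[0,1/r]$ have order 1.

Equation (12) reads

$$
p\,[\langle T_r\rangle-\langle T_0\rangle]=r^k\int_0^\infty t^{k-1}\omega(rt)H(t)\,dt. \tag{15}
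$$

When $\langle T_0^{k+1}\rangle$ is finite, integration of Eq. (12) gives

$$
\Delta_k\equiv\int_0^\infty t^{k-1}H\,dt=\frac{c\,\langle T_0^k\rangle}{k}-\frac{\langle T_0^{k+1}\rangle}{k(k+1)}. \tag{16}
$$

When it is infinite, $Q$ cannot decay exponentially. Then $h_\infty=0$, and the tail bound gives $\Delta_k=-\infty$.

As $r\to0$, the integral in Eq. (15) tends to $\omega(0^+)\Delta_k$, by monotone convergence for the positive and negative parts of $H$. Small rates therefore help if $\Delta_k<0$.

Suppose instead that $\Delta_k\ge0$. If $t_0=\infty$, then $H\ge0$ and no rate helps. If $t_0<\infty$, Eq. (13) gives $[\omega(rt)-\omega(rt_0)]H(t)\ge0$ for all $t$. The integral in Eq. (15) is then at least $\omega(rt_0)\Delta_k\ge0$ for every $r$.

This proves our second main result. *For any protocol of order $k$,*

$$
\boxed{\ \text{some rate helps}\iff\langle T_0^{k+1}\rangle=\infty\ \text{ or }\ \langle T_0^{k+1}\rangle>(k+1)(\langle T_0\rangle+\tau)\langle T_0^k\rangle.\ } \tag{17}
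$$

For gamma resetting with $\tau=0$, sufficiency follows from the small-rate expansion of Ref. [17]. Necessity is a statement about all rates, and it rests on Eq. (8).

For $k=1$ and finite variance, Eq. (17) becomes

$$
\text{some rate helps}\iff\sigma^2(T_0)>\langle T_0\rangle^2+2\tau\langle T_0\rangle. \tag{18}
$$

The CV criterion is thus exact, and it can be evaluated without solving the problem with resetting. As functions of $x_0$, the two moments obey $\mathcal L\langle T_0\rangle=-1$ and $\mathcal L\sigma^2=-2D(\partial_{x_0}\langle T_0\rangle)^2$. When the target is reached with certainty, these integrate to

$$
\langle T_0\rangle=\int_{x_a}^{x_0}\frac{M(y)}{W(y)}\,dy,\qquad\sigma^2(T_0)=2\int_{x_a}^{x_0}\frac{dy}{W(y)}\int_y^{x_b}\frac{M(z)^2}{W(z)}\,dz, \tag{19}
$$

where $M(y)\equiv\int_y^{x_b}(W/D)\,dz$.

### C. The absence of tricritical points

The Landau theory of Poissonian resetting [12,14,15] expands $\langle T_r\rangle=\langle T_0\rangle+a_1r+a_2r^2+o(r^2)$, assuming $\langle T_0^3\rangle<\infty$. A tricritical point requires $a_1=a_2=0$.

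Take $c=\langle T_0\rangle+\tau$, so that $\int_0^\infty u_c\,dt=-\tau$. By Eq. (4), $a_1=0$ means $\int_0^\infty tu_c\,dt=0$. These are the conditions (10) with $k=1$ and $\rho=0$. The argument leading to Eq. (11) applies unchanged and gives

$$
a_2=\frac12\int_0^\infty t^2u_c\,dt=\frac{\langle T_0^3\rangle}{6}-\langle T_0\rangle(\langle T_0\rangle+\tau)^2>0. \tag{20}
$$

*No choice of diffusivity, drift or dead time produces a tricritical point.*

## IV. Linear diffusivity with a constant bias

### A. The critical bias

We now take $D=D_0x$ and $v=-\mu$ on the half-line, and measure time in units of $x_0/D_0$. For $x_a=0$ and $\nu>0$, Ref. [6] gives $f(t)=t^{-\nu-1}e^{-1/t}/\Gamma(\nu)$. Hence $\langle T_0^n\rangle=\Gamma(\nu-n)/\Gamma(\nu)$ for real $n<\nu$, and the moment diverges for $n\ge\nu$.

Put $\delta\equiv\nu-k-1$. By Eq. (17), protocols of order $k$ help when $\delta\le0$. For $\delta>0$, Eq. (16) gives

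$$
\Delta_k=\langle T_0^k\rangle\,\frac{(k+1)\tau\,\delta(\delta+k)-k(1-\delta)}{k(k+1)\,\delta(\delta+k)}. \tag{21}
$$

The numerator increases with $\delta$, from $-k$ at $\delta=0$ to a nonnegative value at $\delta=1$. It has a single simple zero $\delta_c\in(0,1]$, given by

$$
(k+1)\,\tau\,\delta_c(\delta_c+k)=k(1-\delta_c). \tag{22}
$$

Thus a protocol of order $k$ helps at some rate if and only if $0<\nu<\nu_c$, where

$$
\boxed{\ \nu_c=k+1+\delta_c,\qquad\text{so that }\ \nu_c=k+2\ \text{ for }\tau=0.\ } \tag{23}
$$

Setting $k=1$ and $\tau=0$ recovers $\nu_c=3$, now with a proof that no rate helps beyond it.

A target at $x_a>0$ is just as easy to treat for $k=1$ and $\tau=0$. The second moment is infinite for $\nu\le2$. For $\nu>2$, Eq. (19) with $W\propto x^{1-\nu}$ gives

$$
\mathrm{CV}^2=\frac{x_0+x_a}{(\nu-2)(x_0-x_a)},\qquad\text{hence}\qquad\nu_c=2+\frac{x_0+x_a}{x_0-x_a}. \tag{24}
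$$

The locus $\mathrm{CV}=1$ was studied for the equivalent logarithmic potential in Ref. [8]. Equation (18) shows that it is the true phase boundary.

### B. The optimal rate near the transition

We return to $x_a=0$ and consider gamma resetting, which includes the Poissonian case. Let $\epsilon\equiv\nu_c-\nu\to0^+$. Section III A guarantees that $r^\star\to0$. Below, $\simeq$ means that the ratio of the two sides tends to one, and all error bounds are uniform for $\nu$ near $\nu_c$.

Equation (15) reads

$$
\langle T_r\rangle-\langle T_0\rangle=\frac{r^kN(r)}{\Gamma(k)\,p(r)},\qquad N(r)\equiv\int_0^\infty t^{k-1}e^{-rt}H\,dt, \tag{25}
$$

with $N(0)=\Delta_k$. Since $-rp'=r^k\langle T_0^ke^{-rT_0}\rangle/\Gamma(k)=O(r^k)$ and $p\to1$, the optimal rate solves

$$
[k+O(r^k)]\,N(r)+rN'(r)=0. \tag{26}
$$

For $t\ge1$ we have $Q=t^{-\nu}/\Gamma(\nu+1)+O(t^{-\nu-1})$. Equation (12) then gives $H=-Ct^{1-\nu}+O(t^{-\nu})$, where $C\equiv1/[(\nu-1)\Gamma(\nu+1)]$. Therefore

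$$
N'(r)=C\int_1^\infty t^{-\delta}e^{-rt}\,dt+O(1). \tag{27}
$$

*No dead time.* Here $\delta=1-\epsilon$. Define

$$
\Lambda\equiv\int_1^{1/r}t^{\epsilon-1}dt=\frac{r^{-\epsilon}-1}{\epsilon}\ge\ln\frac1r.
$$

Splitting the integral in Eq. (27) at $t=1/r$, and using $1-e^{-rt}\le rt$ below that point, gives $N'=C\Lambda+O(r^{-\epsilon})$. As $r$ and $\epsilon$ tend to zero, $r^{-\epsilon}=1+\epsilon\Lambda=o(\Lambda)$. Using also $\int_0^r\Lambda\,dr'=r(\Lambda+1)/(1-\epsilon)$, we obtain

$$
N'=C\Lambda\,[1+o(1)],\qquad N=\Delta_k+Cr\Lambda\,[1+o(1)].
$$

Equation (26) becomes $(k+1)Cr^\star\Lambda\simeq k|\Delta_k|$. From Eq. (21), $|\Delta_k|\simeq\epsilon/[(k+1)^2\Gamma(k+2)]$, while $C\simeq1/[(k+1)\Gamma(k+3)]$. Hence

$$
r^\star\Lambda\simeq\frac{k(k+2)}{(k+1)^2}\,\epsilon.
$$

Because $\Lambda\le r^{-\epsilon}/\epsilon$, this implies $(r^\star)^{1-\epsilon}\ge\text{const}\times\epsilon^2$. So $\epsilon\ln r^\star\to0$ and $\Lambda\simeq\ln(1/r^\star)$. Taking logarithms of the last display then shows that $\ln r^\star\simeq\ln\epsilon$. In the original units,

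$$
\boxed{\ r^\star\simeq\frac{D_0}{x_0}\,\frac{k(k+2)}{(k+1)^2}\,\frac{\nu_c-\nu}{|\ln(\nu_c-\nu)|}\qquad(\tau=0).\ } \tag{28}
$$

For Poissonian resetting the numerical prefactor is $3/4$, and $r^\star/(3-\nu)\to0$. The linear law of Ref. [6] came from a Taylor expansion containing $\langle T_0^3\rangle$. That moment is infinite throughout $\nu\le3$, and its divergence produces the logarithm.

*Finite dead time.* Now $0<\delta_c<1$, and Eq. (27) gives $N'=C\,\Gamma(1-\delta)\,r^{\delta-1}+O(1)$. Integrating and substituting in Eq. (26), we find

$$
(r^\star)^\delta\simeq\frac{k\,\delta\,|\Delta_k|}{(k+\delta)\,C\,\Gamma(1-\delta)}.
$$

The right-hand side vanishes linearly in $\epsilon$, since the zero of Eq. (21) is simple. Also $\epsilon^{1/\delta}\simeq\epsilon^{1/\delta_c}$, because $\delta=\delta_c-\epsilon$. Thus

$$
\boxed{\ r^\star\simeq\text{const}\times(\nu_c-\nu)^\beta,\qquad\beta=1/\delta_c>1\qquad(\tau>0).\ } \tag{29}
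$$

For Poissonian resetting, Eq. (22) gives $\beta=\tfrac12\big[1+2\tau+\sqrt{1+12\tau+4\tau^2}\big]$. The dead time can therefore tune the critical exponent to any value above the Landau value $\beta=1$ [12,15].

### C. The maximal speedup

The same estimates give the gain at the optimum. For $\tau=0$ they yield $N(r^\star)\simeq\Delta_k/(k+1)$, while $\langle T_0\rangle\simeq1/(k+1)$. Equation (25) then gives, in the original units,

$$
\frac{\langle T_0\rangle}{\langle T_{r^\star}\rangle}-1\simeq\frac{\epsilon\,(r^\star x_0/D_0)^k}{(k+1)^2\,\Gamma(k)\,\Gamma(k+2)}. \tag{30}
$$

For Poissonian resetting this is $3\epsilon^2/(32|\ln\epsilon|)$ to leading order. For $\tau>0$ we have $N(r^\star)\simeq\delta\Delta_k/(k+\delta)$, so the gain vanishes as $\epsilon^{1+k\beta}$.

## V. The phase diagram

The criteria (17) for different orders are nested. If $t_0<\infty$ and $k'>k$, Eq. (13) gives $(t^{k'-k}-t_0^{k'-k})H\le0$, so $\Delta_{k'}\le t_0^{k'-k}\Delta_k$. Whenever order $k$ helps, every higher order helps too.

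Moreover, if Eq. (14) holds, some finite order helps. In that case $H<0$ at large times. In $\int(t/t_0)^{k-1}H\,dt$, the positive part stays bounded as $k\to\infty$, while the negative part diverges.

Every diffusion of Sec. II A therefore lies in exactly one of three phases.

| Phase | Condition | Effect of resetting |
|---|---|---|
| A | $\langle T_0^2\rangle=\infty$, or the inequality in Eq. (18) holds | Poissonian resetting helps, with a unique optimal rate |
| B | Not A, and $h_\infty(\langle T_0\rangle+\tau)<1$ | Every Poissonian rate hinders, but protocols of high enough order help |
| C | Not A, and $h_\infty(\langle T_0\rangle+\tau)\ge1$ | No protocol helps |

Consider linear diffusivity with the target at the origin and no dead time. The target is unreachable for $\nu\le0$ [6]. For $\nu>0$ we have $h(t)\simeq\nu/t$ at long times, so $h_\infty=0$ and phase C is absent. Phase A is $0<\nu<3$, and phase B is all of $\nu\ge3$. In the $(\nu,k)$ plane, resetting helps precisely in the region $0<\nu<k+2$. The accelerated regime found in Ref. [6] is its section at $k=1$.

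## VI. Conclusions

For one-dimensional diffusion to a single target, the behavior at vanishing resetting rate decides whether any rate can help, whatever the diffusivity, drift and dead time. The reason is that the hazard rate has only one peak. This gives the necessary and sufficient conditions (14) and (17). For Poissonian, gamma and Weibull resetting, it also gives a unique optimal rate and a continuous transition. For linear diffusivity, we obtained the transition for protocols of every order, and the critical behavior for gamma resetting.

The single target and the fixed resetting point are essential. Jumps of the optimal rate are known with two absorbing boundaries [12–14] and with distributed resetting positions [27]. Our result implies that such a jump cannot be produced by shaping $D(x)$ or the potential alone. How many local minima are possible with two boundaries is a natural next question.
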